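\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{myque}[mydef]{Question}
\theoremstyle{plain}
\newtheorem{mythm}{Theorem}
\newtheorem{mylem}[mydef]{Lemma}
\newtheorem{mypro}[mydef]{Proposition}
\newtheorem{myfact}[mydef]{Fact}
\newtheorem*{myclaim}{Claim}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\IA}{IA}
\newcommand{\MM}{\mathrm{MM}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\dM}{\mathbb{M}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dQ}{\mathbb{Q}}
\newcommand{\dT}{\mathbb{T}}
\newcommand{\uhr}{\upharpoonright}

\title{The Possible Cascades of Internal Approachability}
\author{Claude}
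\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how the variants of internal approachability can change between the levels of one elementary submodel. Under Martin's Maximum, every pattern on finitely many regular cardinals that respects the trivial implications is realized by stationarily many models of size $\omega_1$. This extends a theorem of Jakob. Above $\omega_1$ there is a further restriction: we prove in $\ZFC$ that internally unbounded models of size $\mu$ are internally stationary whenever $\mu$ is the successor of an uncountable regular cardinal or a regular cardinal above $\beth_\omega$, among other cases. From a supercompact cardinal, it is consistent that there is no other restriction.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\mu<\Theta$ be regular uncountable cardinals. By a \emph{$\mu$-model} we mean an $N\prec H(\Theta)$ with $|N|=\mu$ and $\mu+1\subseteq N$. Foreman and Todorcevic \cite{FT} considered four degrees to which such a model can know its own small subsets. We state them relative to a set $X\in N$ of size at least $\mu$. We also allow $X=H(\Theta)$, which gives the original notions. The model $N$ is
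\begin{enumerate}
\item[(0)] \emph{internally approachable at $X$} if $N\cap X$ is the union of an increasing continuous $\mu$-sequence of sets of size ${<}\,\mu$ whose proper initial segments lie in $N$,
\item[(1)] \emph{internally club at $X$} if $N\cap[N\cap X]^{<\mu}$ contains a club of $[N\cap X]^{<\mu}$,
\item[(2)] \emph{internally stationary at $X$} if that set is stationary in $[N\cap X]^{<\mu}$,
\item[(3)] \emph{internally unbounded at $X$} if that set is cofinal in $[N\cap X]^{<\mu}$.
\end{enumerate}

Each property implies the next, and each passes from $X$ to sets of smaller size. Krueger \cite{KrIC,KrRefl,KrLarge,KrMSI} showed that consistently none of the three implications reverses for $\mu=\omega_1$, and he separated (0), (1) and (2) for larger $\mu$. His results were refined by Cox \cite{Cox}, Levine \cite{Levine}, Jakob \cite{JakobDSS} and Jakob--Levine \cite{JL}. As noted in \cite{Jakob}, no separation of (2) from (3) was known for any $\mu>\omega_1$.

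Foreman and Todorcevic asked whether internal stationarity passes upwards from a regular cardinal $\kappa$ to $\kappa^+$. Jakob \cite{Jakob} gave a negative answer for $\kappa=\omega_2$. Assuming $\MM$ and $2^{\omega_2}=\omega_3$, he found stationarily many $\omega_1$-models that are internally approachable at $H(\omega_2)$ and not internally stationary at $H(\omega_3)$. For general $\mu$ he forced a smaller drop, from internally approachable at $H(\mu^+)$ to internally stationary but not club at $H(\mu^{++})$.

We ask which combinations of drops are possible. A \emph{$\mu$-cascade} is a sequence of regular cardinals
$$\mu\le\lambda_0\le\lambda_1\le\lambda_2\le\lambda_3.$$
A $\mu$-model containing these cardinals \emph{realizes} the cascade if, for each $k\le3$, it has property $(k)$ at $\lambda_k$ but not at $\lambda_k^+$. The cascade \emph{occurs} if, for every regular $\Theta>\lambda_3^+$, it is realized by stationarily many $N\in[H(\Theta)]^\mu$.

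\begin{mythm}\label{ThmMM}
Assume $\MM$. Then every $\omega_1$-cascade occurs.
\end{mythm}

So on any finite set of regular cardinals above $\omega_1$, the trivial implications are the only constraints. The cascades $(\kappa,\kappa,\kappa,\kappa^+)$ answer the question of Foreman and Todorcevic for every regular $\kappa\ge\omega_2$, with internally unbounded models. The cascade $(\omega_2,\omega_2,\omega_2,\lambda)$ for $\lambda\ge2^{\omega_2}$ gives Jakob's theorem without the assumption $2^{\omega_2}=\omega_3$.

It turns out that the larger drop is special to $\omega_1$. The following is a theorem of $\ZFC$.

\begin{mythm}\label{ThmZFC}
Let $\omega_1<\mu<\Theta$ be regular. Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $\mu$ is neither weakly inaccessible nor the successor of a singular cardinal $\kappa$ with $\kappa=\aleph_\kappa$;
\item[(ii)] $\mu>\beth_\omega$;
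\item[(iii)] $\cf([\mu]^{\omega_1},\subseteq)=\mu$;
\item[(iv)] $|H(\Theta)|<\mu^{+\tau}$ for some regular $\tau<\mu$.
\end{enumerate}
Then, for club many $N\in[H(\Theta)]^\mu$, $N$ is internally unbounded if and only if it is internally stationary. In cases (i)--(iii) this holds for every $\mu$-model.
\end{mythm}

In particular the two notions coincide for $\mu=\omega_2,\omega_3,\dots,\aleph_{\omega+1}$, whatever the cardinal arithmetic. We have not been able to remove the hypothesis on $\mu$ altogether; see Question \ref{QueAll}. Our last theorem shows that no further restriction on cascades is provable.

\begin{mythm}\label{ThmForce}
Assume $\GCH$. Let $\kappa$ be supercompact and let $\mu$ be regular with $\omega_1<\mu<\kappa$. There is a forcing extension, preserving all cardinals up to $\mu$ and making $\kappa=\mu^+$, in which a $\mu$-cascade occurs if and only if $\lambda_2=\lambda_3$.
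\end{mythm}

Jakob's result for general $\mu$ corresponds to the single cascade $(\mu^+,\mu^+,\mu^{++},\mu^{++})$, for which he needs only $\kappa^+$-supercompactness.

Section 1 collects the facts we use. Section 2 develops a variant of Mitchell forcing that serves for both Theorem \ref{ThmMM} and Theorem \ref{ThmForce}. Sections 3, 4 and 5 prove the three theorems in order, and Section 4 uses no forcing. In Section 6 we answer the questions posed at the end of \cite{Jakob} and state what remains open.

\section{Preliminaries}

Our notation follows \cite{Jech}. Throughout, $\mu$ is regular and uncountable. We use Menas' results on clubs without comment: projections and liftings of stationary sets are stationary, and every club of $[X]^{<\mu}$ contains all sets closed under some $F\colon[X]^{<\omega}\to[X]^{<\mu}$. A set of $\mu$-models is stationary if and only if every $F\colon[H(\Theta)]^{<\omega}\to H(\Theta)$ has a closure point in it.

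A \emph{filtration} of a set of size $\mu$ is a $\subseteq$-increasing continuous sequence $(x_i)_{i<\mu}$ of subsets of size ${<}\,\mu$ whose union is the whole set. Repetitions are allowed. Any two filtrations agree on a club. So if $(x_i)_{i<\mu}$ is a filtration of $N\cap X$, then $N$ is internally stationary at $X$ exactly when $\{i\mid x_i\in N\}$ is stationary, and internally club at $X$ exactly when this set contains a club. Pulling filtrations back along an injection in $N$ shows that the four properties at $X\in N$ depend only on $|X|$ and pass to smaller cardinals. Every element of $N$ of size at most $\mu$ is a subset of $N$.

The last drop in a cascade is easy to arrange. Say that $N$ realizes a cascade \emph{up to $\lambda_3$} if, for each $k\le3$, it has property $(k)$ at $\lambda_k$, and lacks it at $\lambda_k^+$ whenever $\lambda_k<\lambda_3$.

\begin{mylem}\label{Cut}
Fix a $\mu$-cascade with $\lambda_3=\mu$ or $\lambda_3^{<\mu}=\lambda_3$, and a regular $\Theta>\lambda_3^+$. If stationarily many $\mu$-models $N\prec H(\Theta)$ realize the cascade up to $\lambda_3$, then stationarily many realize it.
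\end{mylem}

\begin{proof}
Let $\lambda=\lambda_3$ and $F\colon[H(\Theta)]^{<\omega}\to H(\Theta)$. Choose models $M_n\prec H(\Theta)$, $n<\omega$, of size $\lambda$ and closed under $F$, with $\lambda+1\subseteq M_0$ and $M_n\in M_{n+1}$. Put $M=\bigcup_nM_n$ and $c=\{\sup(M_n\cap\lambda^+)\mid n<\omega\}$. Take $N'$ closed under $F$, with $M,c\in N'$, that realizes the cascade up to $\lambda$. Then $N=N'\cap M$ is a $\mu$-model closed under $F$.

The countable set $c$ is cofinal in $N\cap\lambda^+$, whereas every member of $N\cap[\lambda^+]^{<\mu}$ is bounded in $N\cap\lambda^+$. So $N$ is not internally unbounded at $\lambda^+$. If $\lambda=\mu$ we are done, since every $\mu$-model is internally approachable at $\mu$. Otherwise $\lambda^{<\mu}=\lambda$, so $M$ contains every member of $[\lambda]^{<\mu}$ and every ${<}\,\mu$-sequence of such sets. As $N\cap\lambda=N'\cap\lambda$, the models $N$ and $N'$ have the same properties at all cardinals up to $\lambda$.
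\end{proof}

Write $a\in\IA(\omega)$ if $a\prec H(\chi)$ is the union of an increasing $\omega$-sequence of elements of $a$. For regular $\chi>\mu$, such sets form a stationary subset of $[H(\chi)]^{<\mu}$.

\begin{myfact}[{\cite{FM}, \cite[Lemmas 2.2 and 2.4]{KrMSI}}]\label{FactIA}
Let $\chi>\mu$ be regular. A stationary subset of $[H(\chi)]^{<\mu}$ that is contained in $\IA(\omega)$ remains stationary in $[H(\chi)^V]^{<\mu}$ after ${<}\,\mu$-closed forcing.
\end{myfact}

\begin{myfact}[{\cite{Gitik}, \cite[Theorem 7.1]{KrMSI}}]\label{FactGitik}
Let $V\subseteq W$ be models of $\ZFC$ with the same ordinals such that $W$ has a new real. In $W$, let $\mu$ be regular uncountable and let $\chi\ge\mu^+$ be regular. Then $W$ satisfies that $\{a\in[H(\chi)]^{<\mu}\cap\IA(\omega)\mid a\cap\mu^+\notin V\}$ is stationary.
\end{myfact}

For $S\subseteq[X]^{<\mu}$, let $\dP(S)$ consist of the empty sequence and all $\subseteq$-increasing continuous sequences of members of $S$ whose length is a successor ordinal below $\mu$. The order is end-extension. The next fact is standard: if $M$ is a countable elementary submodel with $M\cap X\in S$, then every $M$-generic sequence of conditions has a lower bound.

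\begin{myfact}\label{FactShoot}
Let $\omega_1\subseteq X$ and let $S\subseteq[X]^{<\omega_1}$ be stationary. Then $\dP(S)$ adds no countable sequences of ordinals, and it adds a filtration of $X$ by members of $S$. It preserves the stationarity of each $A\subseteq\omega_1$ for which $\{x\in S\mid x\cap\omega_1\in A\}$ is stationary.
\end{myfact}

\begin{myfact}[{\cite[Proposition 4.3, Theorem 4.4]{FK}}]\label{FactFK}
If $c$ is a Cohen real over $V$ and $A\in V$ is a stationary subset of $\omega_1$, then $\{x\in[\omega_2]^{<\omega_1}\smallsetminus V\mid x\cap\omega_1\in A\}$ is stationary in $V[c]$.
\end{myfact}

Friedman and Krueger show that $\Add(\omega)*\dP([\omega_2]^{<\omega_1}\smallsetminus V)$ preserves stationary subsets of $\omega_1$. The form above follows: for any $F\in V[c]$, the generic filtration has an entry $x_i$ that is closed under $F$ and satisfies $x_i\cap\omega_1=i\in A$.

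\begin{myfact}[{\cite{FMS}, \cite[proof of Theorem 2.53]{Woodin}}]\label{FactMM}
Assume $\MM$. Then $\lambda^{\omega_1}=\lambda$ for every regular $\lambda\ge\omega_2$. If $\dP$ preserves stationary subsets of $\omega_1$ and $\chi$ is regular and large enough, then for stationarily many $\omega_1$-models $N\prec H(\chi)$ there is a filter on $\dP\cap N$ meeting every dense subset of $\dP$ that lies in $N$.
\end{myfact}

\begin{myfact}[\cite{BMR}]\label{FactBMR}
If $\mathcal T$ is an infinite tree without uncountable chains, then some ccc poset of size at most $|\mathcal T|$ adds a function $\mathcal T\to\omega$ that is injective on chains.
\end{myfact}

\begin{myfact}[{Shelah's revised $\GCH$, \cite[Theorem 0.1]{ShRGCH}}]\label{FactRGCH}
Let $\lambda\ge\beth_\omega$. For every sufficiently large regular $\tau<\beth_\omega$ there is $\mathcal F\subseteq[\lambda]^\tau$ of size $\lambda$ such that each member of $[\lambda]^\tau$ is covered by fewer than $\tau$ members of $\mathcal F$.
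\end{myfact}

\section{A Variant of Mitchell Forcing}

Each stage of the forcing below collapses two ordinals. The first is collapsed before the Cohen real of that stage is added, as in \cite{Jakob}. The second is collapsed afterwards, by shooting a club through the old sets, as in \cite{KrIC,KrLarge,JL}. The two ordinals will determine $\lambda_0$ and $\lambda_1$.

For a set $J$ of ordinals, let $\dC_J$ be the poset of finite partial functions from $J\times\omega$ to $2$.

\begin{mydef}
Let $I$ be an interval of ordinals, and let $\ell$ assign a pair of ordinals $(\ell_0(\alpha),\ell_1(\alpha))$ to each $\alpha\in I$. For $\alpha\in I$ and $e<2$, let $\dot\dQ_{\alpha,e}$ be a $\dC_{I\cap(\alpha+e)}$-name for
$$\dP\big([\ell_e(\alpha)]^{<\mu}\cap V^{\dC_{I\cap\alpha}}\big)$$
if $\ell_e(\alpha)>\mu$, and for the trivial poset $\{\emptyset\}$ otherwise. A condition in $\dM(\ell)$ is a pair $(p,q)$ such that:
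\begin{enumerate}
\item $p\in\dC_I$;
\item $q$ is a function on $I\times2$, and $q(\alpha,e)$ is a $\dC_{I\cap(\alpha+e)}$-name for a condition in $\dot\dQ_{\alpha,e}$;
\item $q(\alpha,e)=\check\emptyset$ for all but fewer than $\mu$ pairs $(\alpha,e)$.
\end{enumerate}
We set $(p',q')\le(p,q)$ if $p'\le p$ and $p'\uhr(\alpha+e)\Vdash q'(\alpha,e)\le q(\alpha,e)$ for all $\alpha,e$. Let $\dT$ be the set of second coordinates, with $q'\le_\dT q$ if $(\emptyset,q')\le(\emptyset,q)$.
\end{mydef}

We use only nice names. By the ccc, each is coded by a set of ordinals of size ${<}\,\mu$. The next lemma is the usual analysis of Mitchell forcing \cite{Mitchell,Abraham,JL}.

\begin{mylem}\label{Basic}
\leavevmode
\begin{enumerate}
\item If $(p',q')\le(p,q)$, there is $q''\le_\dT q$ such that $(p',q'')$ is equivalent to $(p',q')$. Hence $\dM(\ell)$ is a projection of $\dC_I\times\dT$.
\item $\dT$ has a dense ${<}\,\mu$-closed subset.
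\item Every ${<}\,\mu$-sequence of ordinals added by $\dM(\ell)$ is added by $\dC_I$. Moreover, $\dM(\ell)$ is proper if $\mu=\omega_1$.
\item For regular $\chi>\mu$, $\dM(\ell)$ preserves every stationary subset of $[H(\chi)]^{<\mu}$ that is contained in $\IA(\omega)$.
\item For $\xi\in I$, $\dM(\ell)$ embeds densely into $\dM(\ell\uhr\xi)*\dot\dM(\ell\uhr(I\smallsetminus\xi))$, where the second factor is defined in the extension by the first.
\end{enumerate}
\end{mylem}

\begin{proof}
(1) Let $q''(\alpha,e)$ name $q'(\alpha,e)$ if $p'\uhr(\alpha+e)$ is in the generic filter, and $q(\alpha,e)$ otherwise.

(2) Call $q$ \emph{neat} if for each nontrivial $q(\alpha,e)$ there are $\gamma<\mu$ and $x\in V$ such that $q(\alpha,e)$ is forced to have length $\gamma+1$ and last entry $\check x$. Given any name for a condition, the ccc provides $\gamma<\mu$ above all its possible lengths, and a set $x\in V$ of size ${<}\,\mu$ containing all its possible entries as subsets. Extending the condition by the constant value $x$ shows that the neat $q$ are dense.

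Now take a decreasing sequence of neat conditions of length ${<}\,\mu$ and fix a coordinate, with associated values $\gamma_i$ and $x_i$. If the $\gamma_i$ are eventually constant, the sequence is eventually constant at this coordinate. Otherwise take the union of the named sequences and append $\bigcup_ix_i$, which is in $V$. This gives a neat lower bound.

(3) This follows from (1), (2) and Easton's lemma, and from the properness of the product of a $\sigma$-closed poset and $\dC_I$.

(4) Such a set remains stationary after forcing with $\dT$, by Fact \ref{FactIA}, and then after forcing with the ccc poset $\dC_I$. So it is stationary in the intermediate extension by $\dM(\ell)$.

(5) Let $G$ be generic for $\dM(\ell\uhr\xi)$, with Cohen part $A$. By (3), $V[A]$ and $V[G]$ have the same ${<}\,\mu$-sequences of ordinals. Nice names are small, so this remains true when further Cohen reals are added to both models. Hence they compute the same poset $\dM(\ell\uhr(I\smallsetminus\xi))$. For $\alpha\ge\xi$, a $\dC_{I\cap(\alpha+e)}$-name can be read as a $\dC_{I\cap\xi}$-name for a $\dC_{[\xi,\alpha+e)}$-name, and conversely. This defines the embedding.

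For density, take a condition of the iteration. Strengthen its first coordinate so that the second has the form $(\check p,\dot q)$, where $\dot q$ is a $\dC_{I\cap\xi}$-name. By the ccc, the support of $\dot q$ is covered by a set in $V$ of size ${<}\,\mu$. So $\dot q$ translates back to part of a condition in $\dM(\ell)$.
\end{proof}

\begin{mypro}\label{MainProp}
Let $\xi=\min I$ and $\ell(\xi)=(\lambda_0,\lambda_1)$, where $\mu\le\lambda_0\le\lambda_1$ are regular and $\lambda_e^{<\mu}=\lambda_e$ whenever $\lambda_e>\mu$. Let $G$ be $\dM(\ell)$-generic. With successors computed in $V$, the following hold in $V[G]$:
\begin{enumerate}
\item[(a)] $\lambda_0$ has a filtration whose proper initial segments are in $V$.
\item[(b)] $\lambda_1$ has a filtration whose entries are in $V$.
\item[(c)] No cofinal function $\mu\to\lambda_0^+$ has all its proper initial segments in $V$.
\item[(d)] $[\lambda_1^+]^{<\mu}\smallsetminus V$ is stationary in $[\lambda_1^+]^{<\mu}$.
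\item[(e)] $[\lambda]^{<\mu}\cap V$ is stationary in $[\lambda]^{<\mu}$ for every $\lambda\ge\mu$.
\end{enumerate}
\end{mypro}

\begin{proof}
The filtrations in (a) and (b) are the generic objects at the coordinates $(\xi,0)$ and $(\xi,1)$. If $\lambda_e=\mu$, use $(i)_{i<\mu}$ instead. For (e), apply Lemma \ref{Basic}(4) to $[H(\chi)]^{<\mu}\cap\IA(\omega)$ for a large $\chi$, and project to $\lambda$.

For (d), let $G_1$ be the restriction of $G$ to $\dM(\ell\uhr\{\xi\})$. This poset has size at most $\lambda_1$, adds a real, and forces $|\lambda_1|=\mu$. So $\lambda_1^+$ is the successor of $\mu$ in $V[G_1]$. By Fact \ref{FactGitik}, in $V[G_1]$ there are stationarily many $a\in[H(\chi)]^{<\mu}\cap\IA(\omega)$ with $a\cap\lambda_1^+\notin V$. By Lemma \ref{Basic}(4) and (5), this set is still stationary in $V[G]$. Now project to $\lambda_1^+$.

For (c) we adapt the usual proof of the approximation property; compare \cite{JL}. Write $\dM(\ell)=\dQ_{\xi,0}\times\dM'$, where $\dM'$ consists of the conditions that are trivial at $(\xi,0)$. Let $V_1$ be the extension by $\dQ_{\xi,0}$. This poset is ${<}\,\mu$-closed and has size at most $\lambda_0$. So $\lambda_0^+$ is a regular cardinal above $\mu$ in $V_1$, and parts (1) and (2) of Lemma \ref{Basic} hold for $\dM'$ in $V_1$. It therefore suffices to show that $\dM'$ adds over $V_1$ no new function from $\mu$ to the ordinals whose proper initial segments are all in $V_1$.

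Work in $V_1$, and suppose that $(p,q)$ forces $\dot s$ to be such a function.

\begin{myclaim}
For all $q'\le_\dT q$ and $i<\mu$ there are $q''\le_\dT q'$, $p^0,p^1\le p$, $i'\in(i,\mu)$ and $s^0\ne s^1$ such that $s^0\uhr i=s^1\uhr i$ and $(p^k,q'')\Vdash\dot s\uhr i'=\check s^k$ for $k<2$.
\end{myclaim}

\begin{proof}
Choose $\bar p\le p$ and $\bar q\le_\dT q'$ such that $(\bar p,\bar q)$ decides $\dot s\uhr i$. Fix $n$ with $(\xi,n)\notin\dom\bar p$, and let $\bar p^k$ extend $\bar p$ by the value $k$ at $(\xi,n)$. As $\dot s$ is new, there is $i'>i$ such that two extensions of $(\bar p^0,\bar q)$ decide $\dot s\uhr i'$ differently. Extend $(\bar p^1,\bar q)$ to decide $\dot s\uhr i'$ as well. Its value differs from one of the previous two.

We obtain $(p^k,r^k)\le(\bar p^k,\bar q)$ forcing distinct values $s^k$. By Lemma \ref{Basic}(1) we may take $r^k\le_\dT\bar q$. Let $q''(\alpha,e)$ name $r^k(\alpha,e)$, where $k$ is the generic bit at $(\xi,n)$. This is legitimate because $\xi<\alpha+e$ at every coordinate other than $(\xi,0)$. Then $q''\le_\dT\bar q$ and $(p^k,q'')\le(p^k,r^k)$.
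\end{proof}

Apply the claim $\omega_1$ times, staying inside the dense closed subset of $\dT$ and taking lower bounds and suprema at limits. At step $\eta$ we pass from $(q_\eta,i_\eta)$ to $(q_{\eta+1},i_{\eta+1})$ and obtain $p^k_\eta$ and $s^k_\eta$. Since $\dC_I\times\dC_I$ is ccc, there are $\eta<\zeta$ such that $p^k_\eta$ and $p^k_\zeta$ are compatible for both $k$. Then $s^k_\eta=s^k_\zeta\uhr i_{\eta+1}$ for both $k$. But $s^0_\zeta$ and $s^1_\zeta$ agree below $i_\zeta\ge i_{\eta+1}$. So $s^0_\eta=s^1_\eta$, a contradiction.
\end{proof}

\section{Cascades under Martin's Maximum}

In this section $\mu=\omega_1$ and we assume $\MM$. Fix an $\omega_1$-cascade and a stationary, co-stationary $T\subseteq\omega_1$. Successors of the $\lambda_k$ are computed in $V$.

We need witnesses for the cascade that keep their meaning when they are reflected into $V$. For the failure of approachability we specialize a tree, as in \cite{KrIC}. For the failure of clubness we prescribe which entries of a filtration are old by means of $T$, as in \cite{Cox}. The idea of collapsing one level completely before adding the next Cohen real is Jakob's \cite{Jakob}.

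\begin{mylem}\label{MMPoset}
There is a poset $\dP$ that preserves stationary subsets of $\omega_1$ and forces the following:
\begin{enumerate}
\item $\lambda_0$ has a filtration with all proper initial segments in $V$, and $\lambda_1$ has a filtration with all entries in $V$.
\item If $\lambda_0<\lambda_1$, there is a surjection $f\colon\omega_1\to\lambda_0^+$ such that the tree
$$\mathcal T=\{s\in({}^{<\omega_1}\lambda_0^+)^V\mid\sup\ran s\ge\sup f[\dom s]\},$$
ordered by end-extension, carries a function $h\colon\mathcal T\to\omega$ that is injective on chains.
\item If $\lambda_1<\lambda_2$, there is a filtration $(b_i)_{i<\omega_1}$ of $\lambda_2$ such that, whenever $b_i\cap\omega_1=i$, we have $b_i\in V$ if $i\in T$, and $b_i\cap\lambda_1^+\notin V$ if $i\notin T$.
\item If $\lambda_2<\lambda_3$, there is a filtration $(c_i)_{i<\omega_1}$ of $\lambda_3$ such that, for all $i$, $c_i\cap\lambda_2^+\notin V$ and $c_i$ is covered by a countable set in $V$.
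\end{enumerate}
\end{mylem}

\begin{proof}
We force in three steps. By Fact \ref{FactMM}, $\lambda_k^\omega=\lambda_k$ whenever $\lambda_k>\omega_1$.

\emph{Step 1.} Force with $\dM(\ell)$, where $I=\{0\}$ and $\ell(0)=(\lambda_0,\lambda_1)$. This gives (1) by Proposition \ref{MainProp}. If $\lambda_0<\lambda_1$, then $\lambda_0^+$ now has size $\omega_1$, and we fix a surjection $f\colon\omega_1\to\lambda_0^+$. The tree $\mathcal T$ has size at most $\omega_1$. The union of an uncountable chain in $\mathcal T$ would be a cofinal function $\omega_1\to\lambda_0^+$ with all proper initial segments in $V$. By Proposition \ref{MainProp}(c) there is no such chain, so we can add $h$ by Fact \ref{FactBMR}. The resulting model $V_1$ is a proper extension of $V$ in which $\lambda_1^+=\omega_2$.

\emph{Step 2.} If $\lambda_1=\lambda_2$, let $V_2=V_1$. Otherwise add a Cohen real $c$. In $V_1[c]$, let $S$ be the set of countable $x\subseteq\lambda_2$ such that
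$$(x\cap\omega_1\in T\text{ and }x\in V)\quad\text{or}\quad(x\cap\omega_1\in\omega_1\smallsetminus T\text{ and }x\cap\lambda_1^+\notin V).$$
Let $A\in V$ be a stationary subset of $\omega_1$. We check that $\{x\in S\mid x\cap\omega_1\in A\}$ is stationary. If $A\cap T$ is stationary in $V$, this holds because $V_1[c]$ is a proper extension of $V$. Otherwise $A\smallsetminus T$ is stationary in $V_1$. Then we apply Fact \ref{FactFK} over $V_1$ and lift from $\lambda_1^+$ to $\lambda_2$.

Let $V_2$ be the extension of $V_1[c]$ by $\dP(S)$. By Fact \ref{FactShoot}, (3) holds in $V_2$, and the stationary subsets of $\omega_1$ from $V$ remain stationary. By Lemma \ref{Basic}(3), and since the other posets used before $\dP(S)$ are ccc of size at most $\omega_1$, we have $\lambda_2^\omega=\lambda_2$ in $V_1[c]$. So $|\dP(S)|=\lambda_2$, and $\lambda_2^+=\omega_2$ in $V_2$.

\emph{Step 3.} If $\lambda_2<\lambda_3$, add another Cohen real and then force with $\dP(S')$, where
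$$S'=\{x\in[\lambda_3]^{<\omega_1}\mid x\cap\lambda_2^+\notin V\}.$$
By Fact \ref{FactFK} applied over $V_2$, and by Fact \ref{FactShoot}, the stationary subsets of $\omega_1$ from $V$ are again preserved. Every poset we have used is proper or adds no countable sequences of ordinals. So every countable set of ordinals in the final model is covered by a countable set in $V$, and (4) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMM}]
Let $\Theta>\lambda_3^+$ be regular and let $\chi$ be much larger. By Fact \ref{FactMM} there are stationarily many $\omega_1$-models $N\prec H(\chi)$ that contain $\dP$, $T$, $\Theta$ and the cascade, and for which there is an $N$-generic filter $g$. We show that each such $N$ realizes the cascade up to $\lambda_3$. The same is then true of $N\cap H(\Theta)$, and Lemma \ref{Cut} finishes the proof.

Let $\pi\colon N\to\bar N$ be the transitive collapse. It fixes $\omega_1$ and $T$. Let $\lambda\in N$ be an ordinal. A countable $x\subseteq\pi(\lambda)$ is in $\bar N$ if and only if $\pi^{-1}[x]\in N$, and the same holds for countable sequences of such sets. So the properties of $N$ at $\lambda$ can be read off from the filtrations of $\pi(\lambda)$, using membership in $\bar N$.

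The transitive model $\bar N[\pi[g]]$ contains objects as in Lemma \ref{MMPoset}, with $\bar N$ in place of $V$. It computes $\omega_1$ correctly, so its filtrations are filtrations in $V$.

By (1), $N$ is internally approachable at $\lambda_0$ and internally club at $\lambda_1$. Suppose $\lambda_1<\lambda_2$. The sets $T$ and $\omega_1\smallsetminus T$ are stationary in $V$, and $b_i\cap\omega_1=i$ for club many $i$. So by (3), $N$ is internally stationary at $\lambda_2$ and not internally club at $\lambda_1^+$. Suppose $\lambda_2<\lambda_3$. Then by (4), $N$ is internally unbounded at $\lambda_3$ and not internally stationary at $\lambda_2^+$.

Suppose $\lambda_0<\lambda_1$, and assume toward a contradiction that $(x_i)_{i<\omega_1}$ is a filtration of $\pi(\lambda_0^+)$ with all proper initial segments in $\bar N$. Then $s(i)=\sup x_i$ defines a cofinal function $s\colon\omega_1\to\pi(\lambda_0^+)$ with all proper initial segments in $\bar N$. For club many $\beta$ we have $\sup s[\beta]\ge\sup f[\beta]$, that is, $s\uhr\beta\in\mathcal T$. So $h$ maps an uncountable chain injectively into $\omega$, which is impossible. Hence $N$ is not internally approachable at $\lambda_0^+$.

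The cases where consecutive $\lambda_k$ coincide follow, because each of the four properties implies the next.
\end{proof}

\section{Internal Unboundedness above $\omega_1$}

The proof of Theorem \ref{ThmZFC} rests on the following lemma. It is a variant of the argument by which Shelah derives strong covering from covering at two consecutive cardinals \cite[Sections 2 and 3]{ShCover}. There the members of the chain have size less than its length. What matters here is that they may be larger.

\begin{mylem}\label{Key}
Let $N$ be a $\mu$-model and let $\tau<\mu$ be regular and uncountable. Let $(z_\xi)_{\xi<\tau}$ be a $\subseteq$-increasing sequence of elements of $N$. Suppose that some $y\in N$ of size at most $\tau$ contains $z_\xi$ as an element for unboundedly many $\xi$. Then $\bigcup_{\eta<\xi}z_\eta\in N$ for club many $\xi<\tau$.
\end{mylem}

\begin{proof}
In $N$, write $y$ as the union of an increasing continuous sequence $(y_\xi)_{\xi<\tau}$ of sets of size ${<}\,\tau$. Each $y_\xi$ is in $N$. Since $\tau$ is regular and uncountable, club many limit ordinals $\xi<\tau$ satisfy the following:
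\begin{enumerate}
\item $z_\eta\in y_\xi$ for unboundedly many $\eta<\xi$;
\item if $u\in y_\xi$ and $u\subseteq z_\eta$ for some $\eta<\tau$, then $u\subseteq z_\eta$ for some $\eta<\xi$.
\end{enumerate}
For such $\xi$,
$$\bigcup_{\eta<\xi}z_\eta=\bigcup\{u\in y_\xi\mid u\subseteq z_\xi\}.$$
Indeed, (1) gives the inclusion from left to right and (2) gives the converse. The right-hand side is definable from $y_\xi$ and $z_\xi$, so it lies in $N$.
\end{proof}

Internal unboundedness provides such a $y$ of size ${<}\,\mu$. To shrink it to size $\tau$ we use a weak covering property of $\mu$.

\begin{mydef}
A regular cardinal $\mu$ is \emph{tame} if there are a regular uncountable $\tau<\mu$ and a family $\mathcal F\subseteq[\mu]^\tau$ of size at most $\mu$ such that for every $u\in[\mu]^\tau$ some $a\in\mathcal F$ satisfies $|a\cap u|=\tau$.
\end{mydef}

\begin{mylem}\label{Tame}
A regular $\mu>\omega_1$ is tame in each of the cases (i), (ii) and (iii) of Theorem \ref{ThmZFC}.
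\end{mylem}

\begin{proof}
In case (iii) take $\tau=\omega_1$. In case (ii) use Fact \ref{FactRGCH} and the regularity of $\tau$.

In case (i), write $\mu=\kappa^+$. If $\kappa$ is regular, let $\tau=\kappa$. Otherwise $\kappa=\aleph_\delta$ with $\omega\le\delta<\kappa$, and we let $\tau=|\delta|^+$. Either way, no cardinal in $(\tau,\mu]$ has cofinality $\tau$. By induction on the cardinals $\nu\in[\tau,\mu]$ we find a family of size at most $\nu$ that works for all $u\in[\nu]^\tau$. For $\nu=\tau$ take $\{\tau\}$. If $\nu>\tau$, then every $u\in[\nu]^\tau$ has $\tau$ many elements below some $\beta\in[\tau,\nu)$, because $\cf\nu\ne\tau$. So we transfer the family for $|\beta|$ to $\beta$ by a bijection, and take the union over all such $\beta$.
\end{proof}

\begin{mypro}\label{TameProp}
Let $\mu$ be tame and let $N\prec H(\Theta)$ be a $\mu$-model. Let $X$ be either $H(\Theta)$ or a cardinal $\lambda\in N$ with $\lambda\ge\mu$ and $\cf([\lambda]^{<\mu},\subseteq)=\lambda$. If $N$ is internally unbounded at $X$, then it is internally stationary at $X$.
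\end{mypro}

\begin{proof}
If $X=H(\Theta)$, let $\mathcal C=[H(\Theta)]^{<\mu}$. Otherwise let $\mathcal C\in N$ be a cofinal subset of $[\lambda]^{<\mu}$ of size $\lambda$. In both cases $\mathcal C\cap N$ is cofinal in $[N\cap X]^{<\mu}$. Also in both cases, every subset of $\mathcal C\cap N$ of size ${<}\,\mu$ is covered by an element of $N$ of size ${<}\,\mu$. In the second case this is because $|\mathcal C|=\lambda$. Fix $\tau,\mathcal F\in N$ witnessing tameness, and note that $\mathcal F\subseteq N$.

Let $(x_i)_{i<\mu}$ be a filtration of $N\cap X$ and let $E\subseteq\mu$ be club. Choose an increasing continuous sequence $(i_\xi)_{\xi<\tau}$ in $E$ and sets $z_\xi\in\mathcal C\cap N$ with
$$x_{i_\xi}\subseteq z_\xi\subsetneq x_{i_{\xi+1}}.$$
The set $Z=\{z_\xi\mid\xi<\tau\}$ has size $\tau$, so it is covered by some $y'\in N$ of size ${<}\,\mu$. Take an injection $f\colon y'\to\mu$ in $N$, and $a\in\mathcal F$ with $|a\cap f[Z]|=\tau$. Then Lemma \ref{Key} applies with $y=f^{-1}[a]$. So for some limit $\xi<\tau$ we have $x_{i_\xi}=\bigcup_{\eta<\xi}z_\eta\in N$, and $i_\xi\in E$.
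\end{proof}

Close to $\mu$ no tameness is needed. The argument follows the familiar way of recovering a Skolem hull from its suprema below regular cardinals; see \cite{Baum,ShCover}.

\begin{mypro}\label{LowProp}
Let $\tau<\mu$ be regular and uncountable, and let $N$ be a $\mu$-model. Let $\lambda\in N$ be a cardinal with $\mu\le\lambda<\mu^{+\tau}$ and $\cf([\lambda]^{<\mu},\subseteq)=\lambda$. If $N$ is internally unbounded at $\lambda$, then it is internally stationary at $\lambda$.
\end{mypro}

\begin{proof}
Fix in $N$ a cofinal family $(c_\alpha)_{\alpha<\lambda}$ in $[\lambda]^{<\mu}$, and a sequence of bijections $e_\beta\colon|\beta|\to\beta$ for $\beta<\lambda$. There are fewer than $\tau$ cardinals in $[\mu,\lambda]$, and all of them lie in $N$. If $x\in[N\cap\lambda]^{<\mu}$, then $\sup x\in N$. This is because $x$ is covered by some $z\in N\cap[\lambda]^{<\mu}$, and the closure of $z$ is an element of $N$ of size ${<}\,\mu$.

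Let $(x_i)_{i<\mu}$ be a filtration of $N\cap\lambda$ and let $E\subseteq\mu$ be club. Choose an increasing continuous sequence $(i_\xi)_{\xi\le\tau}$ in $E$ such that the sets $u_\xi=x_{i_\xi}$ satisfy the following:
\begin{enumerate}
\item $u_\xi\cap\mu\in\mu$, and $u_\xi$ contains all cardinals in $[\mu,\lambda)$. For $\beta\in u_\xi$ we have $c_\beta\subseteq u_\xi$ and $e_\beta[u_\xi\cap|\beta|]=u_\xi\cap\beta$.
\item For $\xi<\tau$ there is $\alpha_\xi\in u_{\xi+1}$ with $u_\xi\subseteq c_{\alpha_\xi}$.
\item For $\xi<\tau$ and regular $\nu\in[\mu,\lambda]$, both $\sup(u_\xi\cap\nu)$ and its successor are in $u_{\xi+1}$.
\end{enumerate}
This is possible because (1) holds for club many $x_i$, while (2) and (3) can be arranged at successor steps. Put $u=u_\tau$. Call $(y_\xi)_{\xi<\tau}$ \emph{admissible} if it is increasing and continuous, each $y_\xi$ is in $N$, and each $y_\xi$ is contained in some $u_\eta$ with $\eta<\tau$.

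\begin{myclaim}
For every cardinal $\nu\in[\mu,\lambda]$ and every $h\colon\tau\to u\cap\nu$ there is an admissible sequence of subsets of $\nu$ whose union contains $h(\zeta)$ for unboundedly many $\zeta$.
\end{myclaim}

\begin{proof}
We use induction on $\nu$. For $\nu=\mu$ take $y_\xi=u_\xi\cap\mu$. If $\nu>\mu$ is a limit cardinal, then $\cf\nu<\tau$. So $h$ maps an unbounded subset of $\tau$ into a smaller cardinal, and the induction hypothesis applies.

Let $\nu=\rho^+$ with $\rho\ge\mu$, and put $\gamma=\sup(u\cap\nu)\in N$. By (3), $\gamma$ has cofinality $\tau$ and $u$ contains a club of $\gamma$. Fix an increasing, continuous and cofinal $d\colon\tau\to[\rho,\gamma)$ in $N$. Then $u\cap\ran d$ is unbounded in $\gamma$. For each $\zeta$ choose $\beta_\zeta\in u\cap\ran d$ above $h(\zeta)$, and let
$$h'(\zeta)=e_{\beta_\zeta}^{-1}(h(\zeta))\in u\cap\rho.$$
Take an admissible sequence $(y'_\xi)_{\xi<\tau}$ for $h'$, and define
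$$y_\xi=\{e_\beta(\alpha)\mid\beta\in d[\xi]\cap u,\ \alpha\in y'_\xi\}.$$
This sequence is increasing and continuous, and its union contains $h(\zeta)$ whenever $h'(\zeta)\in\bigcup_\xi y'_\xi$. Given $\xi$, there is $\eta<\tau$ such that $u_\eta$ includes both $d[\xi]\cap u$ and $y'_\xi$. Then $y_\xi\subseteq u_\eta$ by (1). Since $u_\eta\subseteq c_{\alpha_\eta}\subseteq u$, we also have $d[\xi]\cap u=d[\xi]\cap c_{\alpha_\eta}\in N$. So $y_\xi\in N$.
\end{proof}

Apply the claim to $\nu=\lambda$ and $h(\zeta)=\alpha_\zeta$, and let $v_\xi=\bigcup\{c_\alpha\mid\alpha\in y_\xi\}\in N$. The sequences $(v_\xi)_{\xi<\tau}$ and $(u_\xi)_{\xi<\tau}$ are increasing and continuous. By (1) and (2), each member of either is contained in a member of the other. So $u_\xi=v_\xi$ for some $\xi$. Thus $x_{i_\xi}\in N$ and $i_\xi\in E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmZFC}]
Cases (i)--(iii) follow from Lemma \ref{Tame} and Proposition \ref{TameProp}. In case (iv) we may assume that $\tau$ is uncountable. The cardinal $\lambda=|H(\Theta)|$ satisfies $\lambda^{<\mu}=\lambda$. So for large $\chi$, Proposition \ref{LowProp} applies to every $\mu$-model $N'\prec H(\chi)$ with $\Theta\in N'$. The properties of $N'$ at $\lambda$ are those of $N'\cap H(\Theta)$, and these intersections include a club of $[H(\Theta)]^\mu$.
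\end{proof}

\section{Cascades above $\omega_1$}

We now guide the forcing of Section 2 by a Laver function, so that all pairs $(\lambda_0,\lambda_1)$ are handled in one extension. This use of a Laver function in Mitchell forcing goes back to Abraham \cite{Abraham}.

\begin{proof}[Proof of Theorem \ref{ThmForce}]
By \cite{Laver} there is $\ell\colon\kappa\to\kappa\times\kappa$ with the following property. For all ordinals $\alpha,\beta$ and every cardinal $\Theta\ge\kappa$ above them, there is an elementary $j\colon V\to M$ with critical point $\kappa$ such that $j(\kappa)>\Theta$, ${}^\Theta M\subseteq M$ and $j(\ell)(\kappa)=(\alpha,\beta)$. Let $G$ be $\dM(\ell)$-generic.

The poset $\dM(\ell)$ is a subset of $V_\kappa$, and it is $\kappa$-cc by the $\Delta$-system lemma. It preserves all cardinals up to $\mu$ by Lemma \ref{Basic}(3). Since $\ell_0$ is unbounded in $\kappa$, it forces $\kappa=\mu^+$. By $\GCH$ and a count of names, in $V[G]$ every regular $\lambda>\mu$ satisfies $\lambda^{<\mu}=|H(\lambda)|=\lambda$.

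\emph{No cascade with $\lambda_2<\lambda_3$ occurs.} By Lemma \ref{Basic}(3), each member of $[\mu]^{\omega_1}$ in $V[G]$ is covered by a member of $([\mu]^{\omega_1})^V$. The latter set has size $\mu$, so $\mu$ is tame in $V[G]$. A model realizing a cascade with $\lambda_2<\lambda_3$ would be internally unbounded but not internally stationary at $\lambda_2^+$. This contradicts Proposition \ref{TameProp}.

\emph{Every cascade with $\lambda_2=\lambda_3$ occurs.} In $V[G]$, fix such a cascade and a regular $\Theta>\lambda_3^+$. Put $H=H(\Theta)^{V[G]}$, and let $F\colon[H]^{<\omega}\to H$ be in $V[G]$. By Lemma \ref{Cut}, it suffices to find a $\mu$-model closed under $F$ that realizes the cascade up to $\lambda_3$.

Take $j\colon V\to M$ as above with $j(\ell)(\kappa)=(\lambda_0,\lambda_1)$. By Lemma \ref{Basic}(5), $j(\dM(\ell))$ factors in $M$ as
$$\dM(\ell)*\dot\dM\big(j(\ell)\uhr[\kappa,j(\kappa))\big).$$
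Let $K$ be generic over $V[G]$ for the second factor. Since $j$ fixes the conditions of $\dM(\ell)$, it lifts to $j\colon V[G]\to M[G*K]$. The model $M[G]$ is closed under $\Theta$-sequences in $V[G]$, so $H\in M[G]$. Also $j\uhr H\in M[G*K]$, since it can be computed from $G*K$ and the restriction of $j$ to a set of $\Theta$ many names. In $M[G*K]$ we have $\Theta<j(\kappa)=\mu^+$. So there $N=j[H]$ is a $\mu$-model, elementary in $j(H)$ and closed under $j(F)$.

Let $\lambda<\Theta$, and let $x\in M[G*K]$ be a subset of $\lambda$ of size ${<}\,\mu$. If $x\in M[G]$, then $j[x]=j(x)\in N$. Conversely, if $j[x]=j(x')$ with $x'\in H$, then $|x'|<\mu$ by elementarity. So $j[x]=j[x']$ and $x=x'\in M[G]$. The same argument applies to ${<}\,\mu$-sequences of such sets. Hence the properties of $N$ at $j(\lambda)$ can be read off from the filtrations of $\lambda$ in $M[G*K]$, using membership in $M[G]$.

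Apply Proposition \ref{MainProp} over $M[G]$, with $I=[\kappa,j(\kappa))$. By (a), (b) and (e), $N$ is internally approachable at $j(\lambda_0)$, internally club at $j(\lambda_1)$ and internally stationary at $j(\lambda_2)=j(\lambda_3)$. By (d), it is not internally club at $j(\lambda_1^+)$. If $(x_i)_{i<\mu}$ were a filtration of $\lambda_0^+$ with all proper initial segments in $M[G]$, then $i\mapsto\sup x_i$ would contradict (c). So $N$ is not internally approachable at $j(\lambda_0^+)$.

Thus in $M[G*K]$ the model $N$ is closed under $j(F)$ and realizes the image of the cascade up to $j(\lambda_3)$. By elementarity, the required model exists in $V[G]$.
\end{proof}

\section{Closing Remarks and Open Questions}

Under $2^\mu=\mu^+$, the failure of the approachability property and the existence of a disjoint stationary sequence are each equivalent to a separation of two variants of internal approachability; see \cite{Cox,KrMSI}. Jakob \cite{Jakob} showed that one direction of these equivalences needs the assumption on $2^\mu$. He asked whether the other direction needs cardinal arithmetic as well, both for the usual notions and for the version concerning only ordinals. It does not.

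Recall that $\delta<\mu^+$ is \emph{approachable} with respect to a sequence $(a_\beta)_{\beta<\mu^+}$ in $[\mu^+]^{<\mu}$ if it has a cofinal subset of order type $\cf\delta$ whose proper initial segments lie in $\{a_\beta\mid\beta<\delta\}$. By \cite[Lemma 4.4]{ShRefl}, if the approachability property fails at $\mu$, then for every such sequence there are stationarily many non-approachable $\delta$ of cofinality $\mu$. A \emph{disjoint stationary sequence} on $\mu^+$ consists of pairwise disjoint stationary sets $\mathcal S_\delta\subseteq[\delta]^{<\mu}$, indexed by a stationary set of ordinals $\delta<\mu^+$ of cofinality $\mu$.

\begin{mypro}
Let $\mu$ be regular and uncountable.
\begin{enumerate}
\item Suppose the approachability property fails at $\mu$. Then there are stationarily many internally unbounded $N\in[H(\mu^+)]^\mu$ such that no filtration of $N\cap\mu^+$ has all its proper initial segments in $N$. In particular, these $N$ are not internally approachable.
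\item Suppose there is a disjoint stationary sequence on $\mu^+$. Then stationarily many $N\in[H(\mu^+)]^\mu$ are internally unbounded but not internally club.
\end{enumerate}
\end{mypro}

\begin{proof}
Inside a given club, build a continuous chain $(N_\alpha)_{\alpha<\mu^+}$ of $\mu$-models with $N_\alpha\in N_{\alpha+1}$. If $\cf\delta=\mu$, then $N_\delta$ is internally unbounded: each of its subsets of size ${<}\,\mu$ is contained in some $N_\alpha$ with $\alpha<\delta$, and $N_\alpha$ has a filtration in $N_\delta$. Enumerate $[\mu^+]^{<\mu}\cap\bigcup_\alpha N_\alpha$ as $(a_\beta)_{\beta<\mu^+}$. For all $\delta$ in some club $C$,
$$N_\delta\cap\mu^+=\delta\quad\text{and}\quad N_\delta\cap[\mu^+]^{<\mu}=\{a_\beta\mid\beta<\delta\}.$$

For (1), take a non-approachable $\delta\in C$ of cofinality $\mu$. If $(x_i)_{i<\mu}$ were a filtration of $\delta$ with all proper initial segments in $N_\delta$, then $\{\sup x_i\mid i<\mu\}$ would witness that $\delta$ is approachable.

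For (2), each $a_\beta$ lies in at most one $\mathcal S_\delta$. So there is an index $\delta\in C$ such that no $a_\beta$ with $\beta<\delta$ lies in $\mathcal S_\delta$. Then $N_\delta$ is disjoint from the stationary set $\mathcal S_\delta$, so it is not internally club.
\end{proof}

The main problem that remains is to remove the hypothesis from Theorem \ref{ThmZFC}.

\begin{myque}\label{QueAll}
Does $\ZFC$ prove that internal unboundedness implies internal stationarity for every regular $\mu>\omega_1$?
\end{myque}

A counterexample must have $\mu<\beth_\omega$, with $\mu$ weakly inaccessible or the successor of a singular fixed point of the $\aleph$-function. It must also fail to be tame, so the weak covering property has to fail at every regular uncountable $\tau<\mu$. We do not know whether such a cardinal can exist.

In our cascades, each property first fails at the successor of a regular cardinal. This realizes every admissible pattern on finitely many regular cardinals, but it does not address limit levels.

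\begin{myque}
Does $\MM$ imply that stationarily many $\omega_1$-models are internally approachable at every $\aleph_n$ with $n\ge1$, and internally unbounded but not internally stationary at $\aleph_\omega$?
\end{myque}

\end{document}
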